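\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Zp}{\mathbb{Z}[1/p]}
\newcommand{\C}{\mathbb{C}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\diag}{diag}

\title{The smooth dual of $GL(n)$ as a scheme over $\mathbb{Z}[1/p]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be $GL(n)$ over a non-archimedean local field of residue
characteristic $p$. We show that the smooth dual of $G$ is a flat scheme
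$\A(n)$ over $\Zp$. Its complex fibre is the variety of Brodzki and Plymen.
Over every commutative ring in which $p$ is invertible, the category of smooth
representations of $G$ has a finite filtration whose associated graded
category consists of the quasi-coherent sheaves on $\A(n)$. This scheme is a
moduli space for families of representations, and its regular functions
describe the cocentre of the integral Hecke algebra.
\end{abstract}

\begin{center}
\bf Introduction
\end{center}

Let $F$ be a non-archimedean local field, of any characteristic, whose residue
field has $q$ elements and characteristic $p$. Write $G_n=GL(n,F)$. For a
commutative $\Zp$-algebra $R$, let $\Rep_R(G_n)$ be the category of smooth
representations of $G_n$ on $R$-modules. The centre of $\Rep_{\Zp}(G_n)$
defines the {\it Bernstein scheme} $\Omega_n$, whose complex fibre is the
Bernstein variety.

Brodzki and Plymen \cite{BP} made the complex smooth dual of $G_n$ into an
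algebraic variety, a union of extended quotients which maps onto the Bernstein
variety. They obtained this structure by transport along the local Langlands
correspondence. The description by (twisted) extended quotients has since been
proved, with complex coefficients, for inner forms of $GL(n)$ and $SL(n)$
\cite{ABPS} and for all reductive groups \cite{S}. For the complex
Iwahori--Hecke algebra the variety is also visible in the filtration by
two-sided cells \cite{BN}\cite{KX}.

Less is known for other coefficients. Over an algebraically closed field of
characteristic $\ell\neq p$, the smooth dual was determined as a set by
Vign\'eras \cite{V3} and M\'{\i}nguez--S\'echerre \cite{MS}. Over the Witt
vectors of such a field, Helm \cite{H} showed that $\Omega_n$ classifies the
{\it generic} families of representations, and Helm and Moss \cite{HM}
identified $\Omega_n$ with the coarse moduli space of Langlands parameters. We
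treat the whole smooth dual, as a scheme, over all these rings at once.

\begin{theorem}
There is a flat reduced scheme $\A(n)=\bigsqcup\A_\lambda$ over $\Zp$, where
$\lambda$ runs over the partitions of $n$, and a morphism $\beta$ of $\A(n)$
onto $\Omega_n$, which over $\C$ are the variety and the morphism of
\cite{BP}. For every $R$, the category $\Rep_R(G_n)$ has a canonical finite
filtration by Serre subcategories with successive quotients
$\QCoh(\A_{\lambda,R})$. Each $\A_\lambda$ is a product of Bernstein schemes,
and is a closed subscheme of the Bernstein scheme of a Levi subgroup of $G_n$.
\end{theorem}
Thus the scheme can be recovered from the filtered category, without reference
to Langlands parameters. It is stated in \cite{BP} that $\beta$ is injective
on each complex component. This fails for $n\geq3$; we give the exact
criterion in Section 1. The closed immersion in Theorem 1 is a substitute.

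\begin{theorem}
For every $R$, the points of $\A_\lambda$ with values in $R$ classify the
families of representations of type $\lambda$ over $R$, up to equivalence. If
$k$ is an algebraically closed field of characteristic different from $p$,
then $\A(n)(k)$ is the smooth dual of $G_n$ over $k$.
\end{theorem}
Helm's theorem is the case $\lambda=(n)$.

\begin{theorem}
For every $R$, the cocentre of the Hecke algebra $\HH_R(G_n)$ has a finite
filtration whose associated graded module consists of the regular functions
with quasi-compact support on $\A(n)_R$.
\end{theorem}
This is a trace Paley--Wiener theorem over $\Zp$. For the trace map over
fields of characteristic $\ell$, see \cite{CH}\cite{He}.

The main new content lies at the primes $\ell\ne p$ which divide the order of
$GL(n,\mathbb{F}_q)$. There the complex components meet and the fibres of
$\A(n)$ have nilpotents, which a classification of irreducible
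representations does not detect. The proof uses Bernstein--Zelevinsky
derivatives and is special to $GL(n)$.

\mbox{}

\noindent{\bf 1. The scheme $\A(n)$}

All representations are smooth. Put $\nu=|\det|$. Let $P_{a,b}$ be the upper
block triangular subgroup with Levi factor $G_a\times G_b$. We write $r_{a,b}$
for the unnormalised Jacquet functor twisted by $\nu^{-b}\otimes1$, and
$i_{a,b}$ for its right adjoint. These functors are transitive and are defined
over $\Zp$. Over $\C$ they become the usual normalised functors once every
representation of every $G_m$ is twisted by $\nu^{(1-m)/2}$. We build this
twist into supercuspidal supports and into Zelevinsky's classification.

We quote the following results.
\begin{itemize}
\item[(A)] \cite[II.5]{V2}, \cite[Appendix]{D}. The category
$\Rep_{\Zp}(G_n)$ is the product of its parts of given depth, compatibly with
parabolic induction and restriction. The representations of depth $\leq r$ are
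generated by their vectors fixed under one congruence subgroup.
\item[(B)] \cite[1.1--1.5]{DHKM1}. Over $\Zp$, the Hecke algebras of compact
open subgroups are noetherian. A twist of induction from the opposite
parabolic is left adjoint to the Jacquet functor, and preserves finitely
generated projectives. Over a noetherian $\mathbb{Z}_\ell$-algebra,
$\ell\neq p$, these Hecke algebras are finite over their centres, and the
centres are finitely generated algebras.
\item[(C)] \cite{BH}. Over $\C$, the Bernstein centre of $G_n$ is the
endomorphism ring of the Gelfand--Graev representation.
\item[(D)] \cite[8.1]{Z}. Over $\C$, the highest derivative of the irreducible
representation $Z(\m)$ attached to a multisegment $\m$ is $Z(\m^-)$, where
$\m^-$ is obtained by deleting the end of each segment.
\item[(E)] \cite{MM}. Let $\kappa$ be a field which is an algebra over the Witt
vectors $W(\overline{\mathbb{F}}_\ell)$. Let $V$ be an admissible finitely
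generated $\kappa[G_d]$-module whose Whittaker coinvariants have dimension
one. Then no nonzero Whittaker function of $V$ vanishes on the mirabolic
subgroup $P_d$.
\end{itemize}
We also use the geometric lemma of \cite{BZ} and its consequences for
derivatives. These hold, with the same proofs, for any coefficient ring which
contains $1/p$ and the values of an additive character.

We fix $r$, and all representations will have depth $\leq r$. Each scheme that
we define is then affine, and is open and closed in the corresponding scheme
for any larger $r$. The schemes in the Introduction are the unions over all
$r$. By (A) it suffices to prove the theorems for fixed $r$.

Let $\psi$ be a nontrivial character of $F$, and let $\Lambda$ be the ring
generated by $1/p$ and the values of $\psi$. It is a union of \'etale Galois
extensions of $\Zp$. The Galois group $\Gamma$ is $\mathbb{Z}_p^\times$ or
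$\mathbb{F}_p^\times$, and we view it in $F^\times$. Define
$\psi(u)=\psi(\sum u_{i,i+1})$ on the upper unitriangular group
$N_d\subset G_d$. If $V$ is a representation of $G_d$ over $\Zp$, then
$\gamma\in\Gamma$ acts on the coinvariants $(V\otimes\Lambda)_{N_d,\psi}$ by
$\diag(\gamma^{d-1},\ldots,\gamma,1)\otimes\gamma$. Let $\Wh V$ be the module
of invariants. By Galois descent
\[
\Wh V\otimes\Lambda=(V\otimes\Lambda)_{N_d,\psi}.
\]
So $\Wh$ is exact and commutes with direct sums and with extension of scalars.
On $\Lambda$-linear representations it is the usual functor
$V\mapsto V_{N_d,\psi}$. Square brackets will denote classes in coinvariants.

For a representation $V$ of $G_n$, the {\it derivative} $D_dV$ is the
representation of $G_{n-d}$ obtained by applying $\Wh$ to the second factor of
$r_{n-d,d}V$. For a composition $\mu=(\mu_1,\ldots,\mu_t)$ of $n$ into positive
parts, put
\[
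D_\mu=D_{\mu_t}\circ\cdots\circ D_{\mu_1}.
\]
This is the Jacquet functor for $G_{\mu_t}\times\cdots\times G_{\mu_1}$,
followed by $\Wh$ on every factor. Let $Z_d$ be the endomorphism ring of the
functor $\Wh$ for $G_d$, with $Z_0=\Zp$. Then
$Z_\mu=Z_{\mu_1}\otimes\cdots\otimes Z_{\mu_t}$ acts on $D_\mu$. A nonzero
representation has a nonzero derivative of positive order, so $D_\mu V\neq0$
for some $\mu$ if $V\neq0$.

The following lemma is essentially known \cite{BH}\cite{H}\cite{DHKM2}. We
include a proof over $\Zp$.

\begin{lemma}\label{rep}
{\rm(a)} The ring $Z_n$ is the centre of the category. It is torsion-free, and
$Z_n\otimes\C$ is the complex Bernstein centre.

{\rm(b)} The functor $D_\mu$ is represented by a finitely generated projective
$Q_\mu$, and $\Wh Q_\mu\otimes\Lambda$ is free of rank one over
$Z_\mu\otimes\Lambda$.

{\rm(c)} The centre acts on $D_\mu$ through a homomorphism $Z_n\to Z_\mu$,
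which over $\C$ is dual to the sum of supercuspidal supports.
\end{lemma}
Proof. Choose a congruence subgroup $K$ as in (A), and let $V$ be
$\Lambda$-linear. By the Iwasawa decomposition, $\Wh V$ is spanned by the
classes $[tv]$ with $t$ diagonal and $v\in V^K$. Such a class is zero unless
$\psi$ is trivial on $N_n\cap tKt^{-1}$. This condition bounds the numbers
$|t_i/t_{i+1}|$ from above. Hence $tKt^{-1}$ contains the lower triangular
part of a congruence subgroup $K'$ independent of $t$ and $V$. We may take
$\psi$ trivial on $N_n\cap K'$. Writing $e_{K'}$ for the averaging idempotent,
we get $[tv]=[e_{N_n\cap K'}tv]=[e_{K'}tv]$. So $V^{K'}$ maps onto $\Wh V$.

Apply this to $\HH\otimes\Lambda$, where $\HH$ is the part of depth $\leq r$
of the Hecke algebra over $\Zp$. It shows that the right $\HH$-module
$W=\Wh\HH$ is finitely generated. Since $\Wh=W\otimes_\HH-$ is exact, $W$ is
flat, and so projective by (B). Its dual $Q_n$ represents $\Wh$. The ring
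$Z_n=\End W$ is therefore torsion-free, and its formation commutes with
extension of scalars. Now $W\otimes\C$ is the Gelfand--Graev representation,
so $Z_n\otimes\C$ is the Bernstein centre by (C). In particular $Z_n$ is
commutative.

By (B), $D_\mu$ is represented by a finitely generated projective $Q_\mu$,
induced from a twist of $\bigotimes Q_{\mu_j}$. Over $\Lambda$, the Whittaker
coinvariants of an induced representation are those of the inducing
representation. This gives (b).

Thus $\Wh Q_\mu$ is an invertible $Z_\mu$-module, and $z\in Z_n$ acts on it by
an element $z_\mu\in Z_\mu$. Over $\C$, Bernstein's description of the centre
shows that $z_\mu$ is the pull-back of $z$ by the sum map, and that it acts on
$Q_\mu$ as $z$ does. The groups $\Hom(Q_\mu,Q_{\mu'})$ are torsion-free, so the
$z_\mu$ commute with all morphisms between the $Q_\mu$. As the $Q_\mu$
generate the category, the $z_\mu$ define an element of its centre, which acts
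on $\Wh$ by $z$. The map from the centre to $Z_n$ is injective, because it is
injective over $\C$. This proves (a) and (c). \eop

Put $\Omega_d=\Spec Z_d$ and $\Omega_\mu=\Spec Z_\mu=\prod\Omega_{\mu_j}$. A
complex point of $\Omega_d$ is a multiset of supercuspidal representations of
total degree $d$. Lemma \ref{rep} provides a sum
$\Omega_a\times\Omega_b\to\Omega_{a+b}$, and twisting provides an automorphism
$\nu$ of $\Omega_d$. The sum is commutative, associative and compatible with
$\nu$, since this is so over $\C$ and the schemes are flat.

For a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_t)$ of $n$, define
\[
\A_\lambda=\Omega_{\lambda_1-\lambda_2}\times\Omega_{\lambda_2-\lambda_3}
\times\cdots\times\Omega_{\lambda_t},\qquad
\A(n)=\bigsqcup_\lambda\A_\lambda .
\]
These schemes are flat with reduced complex fibre, hence reduced. Define
$\varepsilon:\A_\lambda\to\Omega_\lambda$ and $\beta:\A_\lambda\to\Omega_n$ by
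\[
\varepsilon_j(\phi_1,\ldots,\phi_t)=\nu^{1-j}(\phi_j+\cdots+\phi_t),\qquad
\beta=\varepsilon_1+\cdots+\varepsilon_t .
\]

We identify a complex point of $\A_\lambda$ with the multisegment $\m$ whose
segments of length $i$ have $\phi_i$ as their multiset of ends. Then
$\beta(\m)$ is the support of $\m$. The components of $\A(n)_\C$ are the
products $\prod_{T,i}Sym^{\,n(T,i)}T$, where $T$ runs over the orbits of
supercuspidal representations under unramified twist, and $n(T,i)$ counts the
segments of length $i$ which end in $T$. This is the variety of \cite{BP}, and
$\beta$ is its twisted projection. In \cite{BP} the point $\m$ labels a
Langlands quotient, while here it will label $Z(\m)$. The two labellings differ
by the Zelevinsky involution.

The map $\beta$ is injective on a complex component if and only if, for each
$T$, at most one length $i$ occurs. Indeed, if $i\neq j$ both occur, then a
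segment of length $i+j$ can be cut in two ways. For instance
$\{1,\nu\}+\{\nu^2\}$ and $\{\nu,\nu^2\}+\{1\}$ lie on one component and have
the same support. If only the length $i$ occurs, then $\phi$ is determined by
$(1+\nu^{-1}+\cdots+\nu^{1-i})\phi$, because $\nu$ generates a free action of
$\mathbb{Z}$ on $T$.

Order the compositions of $n$ lexicographically. Let $\Rep_R^{\leq\lambda}$,
respectively $\Rep_R^{<\lambda}$, be the Serre subcategory of $\Rep_R(G_n)$ on
which $D_\mu$ vanishes for all $\mu>\lambda$, respectively all
$\mu\geq\lambda$. These form a finite filtration which runs from $0$ to the
whole category. We can now state Theorem 1 precisely.

\setcounter{theorem}{0}
\begin{theorem}
Let $\lambda$ be a composition of $n$ and $R$ a commutative $\Zp$-algebra. If
$\lambda$ is not a partition then $\Rep_R^{\leq\lambda}=\Rep_R^{<\lambda}$. If
$\lambda$ is a partition, then $\varepsilon:\A_\lambda\to\Omega_\lambda$ is a
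closed immersion, and $D_\lambda$, with its action of $Z_\lambda$, induces an
equivalence
\[
\Rep_R^{\leq\lambda}\big/\Rep_R^{<\lambda}\;\simeq\;\QCoh(\A_{\lambda,R}).
\]
The centre $Z_n$ acts on this category through $\beta$. The morphism
$\beta:\A(n)\to\Omega_n$ is surjective, and is finite over $\mathbb{Z}_\ell$
for every $\ell\neq p$.
\end{theorem}

We first reduce this to a statement about rings. Let $\Pi_\lambda$ be the
quotient of $Q_\lambda$ by the images of all morphisms $Q_\mu\to Q_\lambda$
with $\mu>\lambda$. It is a finitely generated projective object of
$\Rep^{\leq\lambda}$, and represents $D_\lambda$ there. Let $E_\lambda$ be the
endomorphism ring of $D_\lambda$ on $\Rep^{\leq\lambda}$, so that
\[
E_\lambda=D_\lambda\Pi_\lambda=\End(\Pi_\lambda)^{op}.
\]
The formation of $\Pi_\lambda$ and $E_\lambda$ commutes with every extension of
scalars. As for any finitely generated projective, $D_\lambda$ identifies
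$\Rep_R^{\leq\lambda}/\Rep_R^{<\lambda}$ with the category of
$E_\lambda\otimes R$-modules. So we must determine the natural map
\[
e:Z_\lambda\longrightarrow E_\lambda .
\]

Let $\lambda$ be a partition and $\m\in\A_\lambda(\C)$. By (D), $Z(\m)$ lies
in $\Rep^{\leq\lambda}_\C$ and $D_\lambda Z(\m)$ is a line. Since supports
add, $Z_\lambda$ acts on this line through the point $\varepsilon(\m)$. A
function on $\A_\lambda$ which vanishes at all complex points is zero. Hence
\begin{equation}\label{lower}
\ker e\subset\ker\varepsilon^*.
\end{equation}
We shall prove that $e$ is onto, that $E_\lambda=0$ unless $\lambda$ is a
partition, and that for partitions $\varepsilon^*$ is onto and (\ref{lower}) is
an equality. The rings $W(\overline{\mathbb{F}}_\ell)$, $\ell\neq p$, are flat
over $\Zp$, and together they detect nonzero modules. So these assertions may
be checked over each of them. {\it In Sections 2 and 3 all objects are taken
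over $\WW=W(\overline{\mathbb{F}}_\ell)$}, and we fix embeddings
$\Lambda\subset\WW\subset\C$.

\mbox{}

\noindent{\bf 2. The highest derivative}

Regard $\Wh$ as a functor from representations of $G_d$ to $Z_d$-modules. With
$W=\Wh\HH$ as above, it has the right adjoint
\[
X(U)=\bigcup_K\Hom_{Z_d}(We_K,U),
\]
where $K$ runs over the small congruence subgroups. The counit is an
isomorphism, because $\Wh X(U)=\Hom(Q_d,X(U))=\Hom_{Z_d}(Z_d,U)$. For
$x\in X(U)^K$ it sends $[gx]$ to $x([ge_K])$.

By (B), $Z_d$ is noetherian and $We_K$ is a finite $Z_d$-module. So if another
group acts smoothly on $U$, it acts smoothly on $X(U)$. Moreover $X$ commutes
with twisted coinvariants under a unipotent group acting on $U$, since these
are filtered colimits of direct summands.

Say that a representation $X$ of $P_d$ has the {\it Kirillov property} if for
each $x\neq0$ there is $g\in P_d$ with $[gx]\neq0$ in $X_{N_d,\psi}$.

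\begin{lemma}\label{kir}
For every $Z_d$-module $U$, $X(U)$ has the Kirillov property.
\end{lemma}
Proof. It is enough to show that the classes $[ge_K]$ with $g\in P_d$ generate
$We_K$ over $Z_d$. If they do not, they are killed by a nonzero $Z_d$-linear
map $x$ from $We_K$ to a residue field $\kappa$ of $Z_d$. The representation
$X(\kappa)$ is admissible over $\kappa$, and $\Wh X(\kappa)=\kappa$. The
Whittaker function $g\mapsto x([ge_K])$ of the vector $x$ is nonzero and
vanishes on $P_d$. This contradicts (E) for the subrepresentation generated by
$x$. \eop

For a representation $Y$ of $P_m$, let $\Psi Y$ and $\Phi Y$ be its
coinvariants under the unipotent radical, for the trivial character and for
$\psi$. They are representations of $G_{m-1}$ and $P_{m-1}$; we put $\Phi=0$ if
$m=1$. Both functors are exact, and $\Phi Y=0$ if and only if the unipotent
radical acts trivially. Up to twist, $D_d=\Psi\Phi^{d-1}$. We say that a
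representation $V$ of $G_n$ has {\it level} $\leq d$ if $\Phi^dV=0$, or
equivalently if $D_jV=0$ for all $j>d$.

Let $n=b+d$ with $d\geq1$. The space $P_{b,d}\backslash G_n$ is the
Grassmannian of $d$-planes in $F^n$. The planes which contain the last basis
vector form a closed $P_n$-orbit, and the others form an open orbit. For a
representation $X$ of $G_b\times G_d$ we obtain an exact sequence of
$P_n$-modules
\[
0\to I^o(X)\to i_{b,d}X\to I^c(X)\to0,
\]
in which $I^o=0$ if $b=0$. The functor $I^o$ is defined on representations of
$P_b\times G_d$, and $I^c$ on representations of $G_b\times P_d$. We need two
instances of the geometric lemma \cite[4.13]{BZ}, stated up to twists by powers
of $\nu$:
\begin{equation}\label{closed}
\Psi\Phi^{j-1}I^c(X)\cong i_{b,d-j}(\Psi\Phi^{j-1}X)\qquad(1\leq j\leq d),
\end{equation}
\begin{equation}\label{open}
0\to I^o(\Phi X)\to\Phi I^o(X)\to I^c(\Psi X)\to0 .
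\end{equation}
In (\ref{closed}) the coinvariants of $X$ are taken for $P_d$, and the
isomorphism sends $[f]$ to the function $g\mapsto[f(\diag(g,1_j))]$. In
(\ref{open}) they are taken for $P_b$.

The next lemma adapts Zelevinsky's homogeneity argument \cite[\S5]{Z}.

\begin{lemma}\label{hom}
Let $X$ be a representation of $P_b\times G_d$, $b\geq1$, whose derivatives
$\Psi\Phi^jX$ for $P_b$ all have the Kirillov property for $P_d$. If $Y$ is a
$P_n$-submodule of $I^o(X)$ with $\Phi^dY=0$, then $Y=0$.
\end{lemma}
Proof. Let $f$ be a nonzero element of $I^c(\Psi X)$. By the Kirillov property,
some $P_{n-1}$-translate $f'$ of $f$ has $[f'(1)]\neq0$ in
$(\Psi X)_{N_d,\psi}$. The map $f'\mapsto[f'(1)]$ factors through $\Phi^{d-1}$.
So no nonzero submodule of $I^c(\Psi X)$ is killed by $\Phi^{d-1}$.

Hence $\Phi Y$ maps to zero in $I^c(\Psi X)$, and by (\ref{open}) it lies in
$I^o(\Phi X)$. It follows that $\Phi Y=0$: this is clear if $b=1$, and holds by
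induction on $b$ otherwise. So the unipotent radical of $P_n$ fixes $Y$. Its
orbits on the open part of the Grassmannian are closed copies of $F^d$, while
the elements of $I^o(X)$ have compact support there. Therefore $Y=0$. \eop

\begin{proposition}\label{sub}
Let $V$ be a representation of $G_{b+d}$ of level $\leq d$, and let $U$ be a
quotient of the $Z_d[G_b]$-module $D_dV$. Let $V'$ be the kernel of the adjoint
map $V\to i_{b,d}X(U)$. Then $V/V'$ embeds in $I^c(X(U))$, and $D_dV'$ is the
kernel of $D_dV\to U$.
\end{proposition}
Proof. We have $\Psi\Phi^jX(U)=X(\Psi\Phi^jU)$ for $P_b$. By Lemmas \ref{kir}
and \ref{hom}, $V/V'$ meets $I^o(X(U))$ in zero. This is the first assertion.
By (\ref{closed}) with $j=d$, it follows that $f\mapsto[f(1)]$ embeds
$D_d(V/V')$ in $\Wh X(U)=U$. By adjunction, the composite
$D_dV\to D_d(V/V')\to U$ is the given quotient map. \eop

\begin{proposition}\label{onto}
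For every composition $\lambda$, the map $e:Z_\lambda\to E_\lambda$ is onto.
\end{proposition}
Proof. We claim that for $V$ in $\Rep^{\leq\lambda}$, every
$Z_\lambda$-submodule $L$ of $D_\lambda V$ has the form $D_\lambda V'$ with
$V'\subset V$. This is trivial for the empty composition. Let
$\lambda=(d,\lambda')$. Then $V$ has level $\leq d$, and $D_dV$ lies in
$\Rep^{\leq\lambda'}$. By induction $L=D_{\lambda'}U'$ for a subrepresentation
$U'$ of $D_dV$. As $D_{\lambda'}(Z_dU')=Z_dL=L$, we may take $U'$ stable under
$Z_d$. Proposition \ref{sub}, applied to $D_dV/U'$, proves the claim.

Now take $V=\Pi_\lambda$ and $L=e(Z_\lambda)\subset E_\lambda$. Being of the
form $D_\lambda V'$, the module $L$ is stable under all endomorphisms of
$D_\lambda$. It contains $1$, so $L=E_\lambda$. \eop

\noindent{\bf 3. The equations of the smooth dual}

We now know that $E_\lambda$ is the ring of functions on a closed subscheme of
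$\Omega_\lambda$. To find its equations we compare $D_{(a,b)}$ with
$D_{(b,a)}$ in two ways. The first comparison is the exchange of roots
\cite{JPSS}\cite{GGS}.

\begin{lemma}\label{exch}
Let $a,b\geq1$. On representations of $G_{a+b}$ of level $\leq a$ there is an
isomorphism of functors $D_{(b,a)}\cong D_{(a,b)}$. It carries the action of
$z\in Z_b$ to the action of $\nu^*z$.
\end{lemma}
Proof. Divide the indices into $1,\ldots,a$ and a block $J$ of size $b$, on
which $G_b$ acts. For $1\leq j\leq a$, let $U_j$ be the unipotent radical of
the parabolic subgroup with ordered blocks
\[
\{1\},\ \ldots,\ \{j-1\},\ \{j\}\cup J,\ \{j+1\},\ \ldots,\ \{a\}.
\]
Give it the character $\psi(u_{1,2}+\cdots+u_{a-1,a})$. For any representation
$V$, let $V_j$ be the corresponding coinvariants, a representation of $G_b$.
Write $H_j$ and $C_j$ for the unipotent groups with entries in the row $(j,J)$
and in the column $(J,j)$.

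Let $j<a$, and let $V'$ be the coinvariants for $U_j\cap U_{j+1}$. The groups
$H_j$ and $C_{j+1}$ act on $V'$, and their commutator is the perfect pairing
$\psi(hc)$. We have $V_j=V'_{C_{j+1}}$ and $V_{j+1}=V'_{H_j}$. By Fourier
transform, $V'$ is the module of compactly supported sections of a sheaf on the
dual of $C_{j+1}$, and $H_j$ acts simply transitively on this dual. So
$v\mapsto(h\mapsto[hv])$ identifies $V'$ with $C_c^\infty(H_j,V_j)$.
Integration over $H_j$ gives $V_{j+1}\cong\nu^{-1}\otimes V_j$. Therefore
\begin{equation}\label{ends}
V_a\cong\nu^{1-a}\otimes V_1 .
\end{equation}

After conjugation by a permutation matrix, $V_1=\Phi^{a-1}V$. Suppose that
$\Phi^aV=0$. Then $C_1$ acts trivially on $V_1$, and so
$D_aV=\nu^{-a}\otimes V_1$. By (\ref{ends}) for $a+1$ in place of $a$, the
coinvariants of $V_a$ for a nontrivial character of $H_a$ also vanish. So $H_a$
acts trivially on $V_a$, and $V_a$ is obtained from $r_{a,b}V$ by applying
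$\Wh$ to the factor $G_a$. Now (\ref{ends}) reads $V_a\cong\nu\otimes D_aV$.
Apply $\Wh$ for $G_b$. \eop

The second comparison comes from Proposition \ref{sub}. The argument was
suggested by the way Drinfeld polynomials arise from Weyl modules \cite{CP}.

\begin{proposition}\label{two}
Let $\lambda=(a,b)$. If $a<b$ then $E_\lambda=0$. If $a\geq b$ then
$\varepsilon^*$ is onto and $\ker\varepsilon^*=\ker e$.
\end{proposition}
Proof. Here $\Rep^{\leq\lambda}$ consists of the representations $V$ of level
$\leq a$. If $a<b$ then $D_bV=0$, and so $D_\lambda V=0$ by Lemma \ref{exch}.

Let $c=a-b\geq0$, and read $(b,c)$ as $(b)$ if $c=0$. Put
$S=Z_b\otimes Z_c=\OO(\A_\lambda)$, a $Z_a$-algebra through the sum map. For
every $Z_a$-module $L$, Lemma \ref{rep} and adjunction give natural $S$-linear
isomorphisms
\begin{equation}\label{coind}
D_{(b,c)}X(L)\cong\Hom_{Z_a}(\Wh Q_{(b,c)},L)\cong\Hom_{Z_a}(S,L).
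\end{equation}

Apply Proposition \ref{sub} with $d=a$ and $U=D_aV$. Then $D_aV'=0$, so
$D_{(b,a)}V'=0$ by Lemma \ref{exch}. By (\ref{closed}) with $j=b$ we get an
injection
\[
D_b(V/V')\longrightarrow i_{b,c}\,D_bX(U).
\]
It is $Z_b$-linear. Indeed the formula $f\mapsto(g\mapsto[f(\diag(g,1_b))])$
already defines a map from $r_{a,b}\,i_{b,a}X(U)$ to $i_{b,c}\,r_{c,b}X(U)$,
which commutes with the lower right block $G_b$.

Now apply $\Wh$ for $G_a$. On the right this amounts to applying $\Wh$ to both
factors of the inducing representation, and $X$ commutes with the coinvariants
of $U$. So the right side becomes $D_{(b,c)}X(D_\lambda V)$. Using
(\ref{coind}) and Lemma \ref{exch}, we obtain an injection, natural in $V$,
\[
\iota_V:\ D_\lambda V\cong D_{(b,a)}V\longrightarrow\Hom_{Z_a}(S,D_\lambda V).
\]

Write $E=E_\lambda$. This ring is commutative by Proposition \ref{onto}. Take
$V=\Pi_\lambda$, so that $D_\lambda V=E$ and $\iota_V$ is $E$-linear by
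naturality. Let $y=\iota_V(1)$, a map from $S$ to $E$. Then
\begin{equation}\label{lin}
y(\varepsilon^*(z)\,s)=e(z)\,y(s)\qquad(z\in Z_a\otimes Z_b,\ s\in S).
\end{equation}
For $z\in Z_a$ this is the $Z_a$-linearity of $y$, as
$\varepsilon_1=\phi_1+\phi_2$. For $z\in Z_b$ it follows from the
$Z_b$-linearity above and the twist in Lemma \ref{exch}, as
$\varepsilon_2=\nu^{-1}\phi_2$.

Since $e$ is onto, (\ref{lin}) shows that $y(S)$ is an ideal of $E$. Let
$\mathfrak{n}$ be a maximal ideal of $E$, and let
$V=\Pi_\lambda/\mathfrak{n}\Pi_\lambda$. Then $D_\lambda V=E/\mathfrak{n}$, and
$\iota_V(1)$ is the reduction of $y$ modulo $\mathfrak{n}$. It is nonzero
because $\iota_V$ is injective. Hence $y(S)=E$, and $y(s_0)=1$ for some $s_0$.

Putting $s=s_0$ in (\ref{lin}) gives $\ker\varepsilon^*\subset\ker e$. By
(\ref{lower}) the kernels are equal. We may thus identify $E$ with the image of
$\varepsilon^*$ in $S$, and $y:S\to E$ is then $E$-linear.

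Over $\C$ the morphism $\varepsilon$ is a closed immersion. For it takes
distinct components to distinct components, and if we represent the points of a
symmetric power by monic polynomials, then $\phi_1$ is recovered from
$\phi_1+\phi_2$ and $\phi_2$ by division. So $S/E$ is a torsion $\WW$-module.
As $S$ is torsion-free, $y$ is $S$-linear as a map from $S$ to $S$. Hence
$s=s\,y(s_0)=y(ss_0)\in E$ for all $s\in S$. \eop

\noindent Proof of Theorem 1. Let $V$ lie in $\Rep^{\leq\lambda}$ and let
$j<t$. Merge the parts $\lambda_j$ and $\lambda_{j+1}$, take the corresponding
Jacquet module of $V$, and apply $\Wh$ to all the other factors. We obtain a
representation $\tilde V$ of $G_{\lambda_j+\lambda_{j+1}}$ such that
\[
D_\mu\tilde V=
D_{(\lambda_1,\ldots,\lambda_{j-1},\mu,\lambda_{j+2},\ldots,\lambda_t)}V
\]
for all $\mu$. This vanishes if $\mu_1>\lambda_j$. So $\tilde V$ has level
$\leq\lambda_j$, and Proposition \ref{two} applies to it. If
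$\lambda_j<\lambda_{j+1}$ we get $D_\lambda V=0$. Thus $E_\lambda=0$ unless
$\lambda$ is a partition.

Let $\lambda$ be a partition. For a point $(x_1,\ldots,x_t)$ of
$\Omega_\lambda$ with values in any $\WW$-algebra, consider the condition
\[
x_j=\nu^{1-j}\phi_j+\nu x_{j+1}\quad\mbox{for some point $\phi_j$ of }
\Omega_{\lambda_j-\lambda_{j+1}}.
\]
By Proposition \ref{two}, it determines $\phi_j$ and defines a closed subscheme
whose ideal kills $D_\lambda V$. Put $\phi_t=\nu^{t-1}x_t$. The conditions for
all $j<t$ together say that $x=\varepsilon(\phi_1,\ldots,\phi_t)$. So
$\varepsilon$ is an isomorphism onto the intersection of these subschemes, and
$\ker\varepsilon^*\subset\ker e$. With (\ref{lower}) and Proposition \ref{onto}
this gives
\[
E_\lambda=\OO(\A_\lambda).
\]
As explained in Section 1, the same then holds over $\Zp$, and the equivalence
follows for every $R$.

The centre acts through $\beta$ by Lemma \ref{rep}(c). On $\A_{(n)}=\Omega_n$
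the map $\beta$ is the identity, so $\beta$ is surjective. Over $\WW$, the
module $Z_\lambda\cong\Hom(Q_n,Q_\lambda)$ is finite over $Z_n$ by (B). Hence
$\beta$ is finite over $\WW$, and by descent over $\mathbb{Z}_\ell$. \eop

\noindent{\bf 4. Families and traces}

We return to the base ring $\Zp$. A {\it family of type $\lambda$} over $R$ is
an object $V$ of $\Rep_R^{\leq\lambda}$ such that $D_\lambda V$ is free of rank
one over $R$. Two families are {\it equivalent} if they become isomorphic
modulo $\Rep_R^{<\lambda}$. For $x\in\A_\lambda(R)$, put
$\Pi_x=\Pi_\lambda\otimes_{\OO(\A_\lambda),x}R$.

\begin{theorem}
The map $x\mapsto\Pi_x$ is a bijection, natural in $R$, from $\A_\lambda(R)$ to
the set of equivalence classes of families of type $\lambda$ over $R$. If $R=k$
is an algebraically closed field, then $\Pi_x$ has a unique irreducible
quotient $\pi_x$, and $x\mapsto\pi_x$ is a bijection from $\A(n)(k)$ to the
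smooth dual of $G_n$ over $k$. The centre acts on $\pi_x$ through $\beta(x)$.
\end{theorem}
Proof. By Theorem 1, the classes of families correspond to the
$\OO(\A_\lambda)\otimes R$-modules which are free of rank one over $R$, up to
isomorphism. These are given by the homomorphisms $x:\OO(\A_\lambda)\to R$, and
the module given by $x$ is $D_\lambda\Pi_x$.

Let $R=k$. A subrepresentation $V'$ of $\Pi_x$ with $D_\lambda V'\neq0$ has
$D_\lambda V'=D_\lambda\Pi_x$. So the quotient map $\Pi_\lambda\otimes k\to\Pi_x$
factors through $V'$, and $V'=\Pi_x$. Hence the sum of the proper
subrepresentations is killed by $D_\lambda$. The quotient $\pi_x$ by this sum
is irreducible and equivalent to $\Pi_x$, and so it determines $\lambda$ and
$x$.

Conversely let $\pi$ be irreducible, and let $\lambda$ be maximal with
$D_\lambda\pi\neq0$. Then $\lambda$ is a partition, and $D_\lambda\pi$ is a
simple module over $\OO(\A_\lambda)\otimes k$. This $k$-algebra is finitely
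generated, by (B) in characteristic $\ell$ and by Lemma \ref{rep}(a) in
characteristic zero. So $D_\lambda\pi$ is a line, given by a point $x$.
Adjunction yields a nonzero map $\Pi_x\to\pi$, whence $\pi\cong\pi_x$. The last
assertion follows from Theorem 1. \eop

Let $\overline{\HH}_R=\HH_R/[\HH_R,\HH_R]$ be the cocentre, where
$\HH_R=\HH\otimes R$.

\begin{theorem}
The $Z_n$-module $\overline{\HH}_R$ has a decreasing filtration
$(\mathcal{F}_\lambda)$, indexed by the partitions of $n$, with
\[
\mathcal{F}_\lambda/\mathcal{F}_{>\lambda}\cong\OO(\A_{\lambda,R}).
\]
The function attached to $h\in\mathcal{F}_\lambda$ takes the value
$\mathrm{tr}\,\pi_x(h)$ at each geometric point $x$.
\end{theorem}
Proof. First let $R=\Zp$. The sum of the $Q_\mu$ is a finitely generated
projective generator. By Morita invariance, $\overline{\HH}$ is the cocentre of
its endomorphism ring, and is spanned by the images of the rings $\End Q_\mu$.
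The trace of the class of $u\in\End Q_\mu$ on an admissible representation $V$
is the trace of $u$ on $D_\mu V$.

Let $\mathcal{F}_\lambda$ be the span of these images for $\mu\geq\lambda$. An
endomorphism of $Q_\lambda$ which factors through $Q_\mu$ has the same class as
an endomorphism of $Q_\mu$. So $E_\lambda$ maps onto
$\mathcal{F}_\lambda/\mathcal{F}_{>\lambda}$, and only partitions contribute.
For a geometric point $x$ of $\A_\lambda$, the trace on $\pi_x$ kills
$\mathcal{F}_{>\lambda}$ and sends $f\in E_\lambda=\OO(\A_\lambda)$ to $f(x)$.
The complex points detect $f$, so the map is an isomorphism.

The graded pieces are flat over $\Zp$, and
$\overline{\HH}_R=\overline{\HH}\otimes R$. The general case follows. \eop

{\sc Example}. For $n=2$ we have $\A(2)=\Omega_2\sqcup\Omega_1$. The
subcategory $\Rep^{\leq(1,1)}$ consists of the representations trivial on
$SL(2,F)$, and $\beta(\phi)=\phi+\nu^{-1}\phi$ on $\Omega_1$. This case already
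shows that Theorem 3 cannot be strengthened to a direct sum decomposition over
the centre.

Take $r=0$, and suppose that $\overline{\HH}\to\OO(\Omega_1)$ has a
$Z_2$-linear section over $\Zp$. Let $h$ be the image of $1$. Its trace is $1$
on each character of $G_2$ of depth zero. Since $h$ is killed by the ideal of
$\beta(\Omega_1)$, its trace in characteristic zero vanishes on the
supercuspidal representations, and on the principal series in general position.
So it vanishes on every principal series. Now suppose that an odd prime $\ell$
divides $q+1$. Modulo $\ell$, the space of locally constant functions on the
projective line has three constituents: two characters, and the reduction of a
supercuspidal representation \cite{V1}. Taking the trace of $h$ gives $0=2$ in
$\overline{\mathbb{F}}_\ell$. So for such $q$ there is no section.

\end{document}
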